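# Strict positive definiteness on a product of spheres: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guella and Menegatto characterized the continuous, isotropic, strictly positive definite kernels on $S^m\times S^M$, $2\le m,M\le\infty$. We give a one-page proof of their theorem. Sufficiency holds because a sum of four Gram matrices, one from each parity class of degrees, tends to $4I$. Necessity follows by placing checkerboard signs on a product of two regular polygons. We also show that their companion theorem, on points with distinct components, is false as stated. We determine all the exceptions and prove the corrected theorem by the same method.

## 1. Introduction

### Setting

Let $S^m$ be the unit sphere of $\mathbb R^{m+1}$ and $S^\infty$ that of real $\ell^2$. Throughout, $2\le m,M\le\infty$ and $\mathbb Z_+=\{0,1,2,\dots\}$. For finite $m$, let $R_k^m$ be the Gegenbauer polynomial of degree $k$ and index $(m-1)/2$, normalized by $R_k^m(1)=1$. Put $R_k^\infty(t)=t^k$, and
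$$\Phi_{k,l}(t,s)=R_k^m(t)\,R_l^M(s).$$

Given distinct points $(x_1,w_1),\dots,(x_n,w_n)$ of $S^m\times S^M$, real weights $c_1,\dots,c_n$ not all zero, and a function $f:[-1,1]^2\to\mathbb R$, write
$$Q(f)=\sum_{\mu,\nu=1}^n c_\mu c_\nu\, f(x_\mu\cdot x_\nu,\;w_\mu\cdot w_\nu).$$
The matrix of this quadratic form is the *Gram matrix* of $f$. The function $f$, or the isotropic kernel it defines, is called

- *positive definite* if $Q(f)\ge0$ for all such data;
- *strictly positive definite* if $Q(f)>0$ for all such data;
- *DC-strictly positive definite* if it is positive definite and $Q(f)>0$ whenever the points have *distinct components*, that is, the $x_\mu$ are distinct and the $w_\mu$ are distinct.

Extending Schoenberg's theorem [12], Guella, Menegatto and Peron [7] showed that a continuous $f$ is positive definite if and only if
$$f=\sum_{k,l\ge0}a_{k,l}\,\Phi_{k,l},\qquad a_{k,l}\ge0,\qquad \sum_{k,l}a_{k,l}<\infty. \tag{1}$$
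In particular, each $\Phi_{k,l}$ is positive definite. From now on $f$ has the form (1), and
$$J=\{(k,l):a_{k,l}>0\}.$$
The problem is to decide strictness from $J$.

**Theorem 1.** *The following are equivalent.*

**(a)** *$f$ is strictly positive definite.*

**(b)** *For all integers $p,q\ge1$,*
$$\Delta_{p,q}:=\sum_{\alpha=0}^{2p-1}\sum_{\beta=0}^{2q-1}(-1)^{\alpha+\beta}f\Big(\cos\frac{\pi\alpha}{p},\,\cos\frac{\pi\beta}{q}\Big)>0 .$$

**(c)** *For each $(\varepsilon,\eta)\in\{0,1\}^2$, the set $J$ contains a sequence $(k_r,l_r)$ with $k_r\equiv\varepsilon$ and $l_r\equiv\eta \pmod 2$, $k_r\to\infty$, and $l_r\to\infty$.*

The equivalence of (a) and (c) is the main theorem of Guella and Menegatto [6, Theorem 1.2]. Condition (b), which involves neither the coefficients nor the dimensions, is a by-product of our proof. All statements and numbers quoted from [6] refer to its arXiv version of May 2015.

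### Previous work

On a single sphere, strictness is equivalent to the presence of infinitely many even and infinitely many odd degrees. This is due to Menegatto [10] for $S^\infty$ and to Chen, Menegatto and Sun [4] for $2\le m<\infty$. Barbosa and Menegatto [1] simplified the proof of the latter result. Products with a circle factor obey different criteria [8, 9].

The proof of (a)$\Leftrightarrow$(c) in [6] has the following stages.

1. The equation $Q(f)=0$ is converted, through bases of spherical harmonics, into a system of functional equations (Proposition 2.1).
2. The point set is enlarged to the orbit of an "antipodal-free" set under sign changes (Lemma 4.1, Theorem 4.2).
3. The system is split into four blocks by solving $4\times4$ linear systems (Theorem 4.3).
4. Sufficiency is proved block by block, using the decay of Gegenbauer polynomials (Theorem 4.6).
5. Necessity is proved with trigonometric weights on odd polygons and a single-sphere lemma. One parity class is computed, and the others are left to an adaptation (Lemma 4.4, Theorem 4.5).
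6. Infinite-dimensional spheres are reached by re-expanding monomials in Gegenbauer polynomials (end of Section 3).

Later papers treat related spaces. Barbosa and Menegatto [2] handle products of compact two-point homogeneous spaces, again through stage 1. Guella and Jäger [5] give a sufficient condition on general products of compact manifolds.

Closest to our argument is that of Castro, Massa and Peron [3], for products of complex spheres. They replace stage 1 by termwise positivity of the Gram matrices, treat all dimensions together, and prove necessity on grids of roots of unity. We use these ideas too, along with the decay argument of [6]. Their sufficiency proof still passes through antipodal-free sets and their enlargements.

### What is new

The main simplification is to **add the four parity classes instead of separating them**. The contributions of antipodal points then cancel through the identity
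$$1+t+s+ts=(1+t)(1+s).$$
Sufficiency becomes a single pointwise limit, valid for every finite configuration, with no preparation of the point set and no linear system to solve. For necessity, alternating signs on a $2p$-gon detect the size and the parity of a degree at once, so one geometric sum covers all four classes. Stages 1, 2, 3 and 6 disappear, as does the single-sphere lemma. To my knowledge, this proof has not appeared before.

Beyond the representation (1), which is needed to state the theorem, we use only Laplace's classical integral for Gegenbauer polynomials. We assume no result of [6] and no theorem on strict positive definiteness.

The second contribution concerns [6, Theorem 1.1], also quoted in [2]. It asserts that $f$ is DC-strictly positive definite if and only if $J$ contains infinitely many pairs with $k+l$ even and infinitely many with $k+l$ odd. Section 4 gives a four-point counterexample and proves the correct characterization. I know of no earlier correction.

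## 2. The polynomials

**Lemma.** *Let $2\le m\le\infty$ and $R_k=R_k^m$.*

1. *$R_k(\pm1)=(\pm1)^k$, and $|R_k|\le1$ on $[-1,1]$.*
2. *$R_k(\cos\theta)$ is a linear combination of the functions $e^{ih\theta}$ with $h\in\{k,k-2,\dots,-k\}$.*
3. *If $|t|<1$, then $R_k(t)\to0$ as $k\to\infty$, and $\sup_{k\ge1}|R_k(t)|<1$.*

*Proof.* Laplace's formula [11, (18.10.4)] states that
$$R_k(\cos\theta)=\mathbb E\,Z^k,\qquad Z=\cos\theta+iU\sin\theta=\tfrac{1+U}{2}\,e^{i\theta}+\tfrac{1-U}{2}\,e^{-i\theta}, \tag{2}$$
where $U$ is the first coordinate of a uniformly distributed point of $S^{m-1}$. For $m=\infty$, (2) holds with $U=0$.

Since $|Z|\le1$, parts 1 and 2 can be read off from (2). Because $m\ge2$, we have $|U|<1$ almost surely. So if $\sin\theta\ne0$, then $|Z|<1$ almost surely. Hence $\mathbb E|Z|^k\to0$ by dominated convergence, and $\mathbb E|Z|^k\le\mathbb E|Z|<1$ for $k\ge1$. ∎

Formula (2) itself has a short standard derivation. Fix $y\in S^m$. For each unit vector $v\perp y$, the polynomial $x\mapsto(x\cdot y+i\,x\cdot v)^k$ is homogeneous and harmonic. Its average over $v$ is invariant under the orthogonal maps fixing $y$, and equals $1$ at $y$. These properties characterize the zonal harmonic $R_k(x\cdot y)$.

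By part 1 of the Lemma, the series (1) converges absolutely. Thus, for any points and weights,
$$Q(f)=\sum_{(k,l)\in J}a_{k,l}\,Q(\Phi_{k,l}),\qquad\text{with every }Q(\Phi_{k,l})\ge0. \tag{3}$$

We write $u(\theta)=(\cos\theta,\sin\theta,0,\dots)$, regarded as a point of either sphere.

## 3. Proof of Theorem 1

**(c)$\Rightarrow$(a).** Let $F_r$ be the sum of the four functions $\Phi_{k_r,l_r}$, one from each sequence in (c). If $|t|<1$ or $|s|<1$, all four terms of $F_r(t,s)$ tend to $0$ by the Lemma. If $t,s\in\{-1,1\}$, then
$$F_r(t,s)=1+t+s+ts=(1+t)(1+s).$$
So $F_r$ tends to $4$ at $(1,1)$ and to $0$ everywhere else in $[-1,1]^2$.

For distinct points, $(x_\mu\cdot x_\nu,\,w_\mu\cdot w_\nu)=(1,1)$ holds only when $\mu=\nu$. Therefore
$$Q(F_r)\longrightarrow4\sum_\mu c_\mu^2>0 .$$
Hence $Q(\Phi_{k,l})>0$ for some $(k,l)\in J$, and $Q(f)>0$ by (3).

**(a)$\Rightarrow$(b).** Give the $4pq$ distinct points
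$$\big(u(\pi\alpha/p),\,u(\pi\beta/q)\big),\qquad \alpha\in\mathbb Z/2p\mathbb Z,\quad\beta\in\mathbb Z/2q\mathbb Z,$$
the weights $(-1)^{\alpha+\beta}$. Each summand of $Q(f)$ depends only on the differences of the indices. Thus $4pq\,\Delta_{p,q}=Q(f)>0$.

**(b)$\Rightarrow$(c).** Put
$$\Lambda_p(g)=\sum_{\alpha=0}^{2p-1}(-1)^\alpha g\Big(\cos\frac{\pi\alpha}{p}\Big).$$
The geometric sum $\sum_{\alpha=0}^{2p-1}(-e^{i\pi h/p})^\alpha$ vanishes unless the integer $h$ is an odd multiple of $p$. In that case $|h|\ge p$ and $h\equiv p\pmod2$. So if $g(\cos\theta)$ is a combination of the $e^{ih\theta}$ with $h\in\{d,d-2,\dots,-d\}$, then
$$\Lambda_p(g)=0\quad\text{unless}\quad d\in p+2\mathbb Z_+. \tag{4}$$
Now
$$0<\Delta_{p,q}=\sum_{(k,l)\in J}a_{k,l}\,\Lambda_p(R_k^m)\,\Lambda_q(R_l^M).$$
Some term is nonzero. By (4) and part 2 of the Lemma, $J$ therefore contains a pair with $k\in p+2\mathbb Z_+$ and $l\in q+2\mathbb Z_+$. Taking $p=2r+\varepsilon$ and $q=2r+\eta$ for $r=1,2,\dots$ gives (c). ∎

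**Remark (any number of factors).** Consider a kernel on $S^{m_1}\times\dots\times S^{m_d}$, with $2\le m_j\le\infty$, given by $\sum_{\mathbf k}a_{\mathbf k}\prod_jR_{k_j}^{m_j}(t_j)$ with summable coefficients $a_{\mathbf k}\ge0$. Each term is positive definite by the Schur product theorem.

The same proof shows that the kernel is strictly positive definite if and only if $\min_jk_j$ is unbounded on each of the $2^d$ parity classes of $\{\mathbf k:a_{\mathbf k}>0\}$. One replaces $(1+t)(1+s)$ by $\prod_j(1+t_j)$ and uses $d$ polygons. The case $d=1$ gives the theorems of [4] and [10].

## 4. Points with distinct components

This section is not needed for Theorem 1. Define four subsets of $\mathbb Z_+^2$:
$$
\begin{aligned}
E_0&=\{(k,l):k+l\text{ even}\}, & X_0&=\{(k,0):k\text{ even}\}\cup\{(0,l):l\text{ odd}\},\\
E_1&=\{(k,l):k+l\text{ odd}\}, & X_1&=\{(k,0):k\text{ odd}\}\cup\{(0,l):l\text{ even}\}.
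\end{aligned}
$$

### A counterexample to [6, Theorem 1.1]

Suppose $J\subseteq X_0$. Then $f(t,s)=g(t)+h(s)$ with $g$ even and $h$ odd. For any $\theta$, let $y=u(\theta)$ and $z=u(\theta+\pi/2)$. The four points
$$(y,y),\quad(-y,z),\quad(z,-z),\quad(-z,-y) \tag{5}$$
have distinct components. Give them the weights $1,-1,-1,1$. For every $(x,w)\in S^m\times S^M$,
$$
\begin{aligned}
\sum_{\mu=1}^4c_\mu f(x_\mu\cdot x,\,w_\mu\cdot w)
={}&\big[g(y\cdot x)-g(-y\cdot x)-g(z\cdot x)+g(-z\cdot x)\big]\\
&+\big[h(y\cdot w)-h(z\cdot w)-h(-z\cdot w)+h(-y\cdot w)\big]=0.
\end{aligned}\tag{6}
$$
Hence $Q(f)=0$. In particular,
$$f(t,s)=\sum_{k\text{ even}}\frac{R_k^m(t)}{k!}+\sum_{l\text{ odd}}\frac{R_l^M(s)}{l!}$$
is not DC-strictly positive definite, although $J\cap E_0$ and $J\cap E_1$ are both infinite. For $m=M=\infty$ this function is $\cosh t+\sinh s$.

The error in [6] is Lemma 3.2(i), which says that $|R_k^m(t)|=1$ only at $t=\pm1$. This fails for $k=0$, a value that can occur in Cases 2, 3 and 5 of the proof of Theorem 3.3 there.

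### The corrected theorem

**Theorem 2.** *The function $f$ is DC-strictly positive definite if and only if all four sets*
$$J\setminus E_0,\qquad J\setminus E_1,\qquad J\setminus X_0,\qquad J\setminus X_1$$
*are infinite.*

The first two conditions are those of [6]. The last two hold automatically when $J$ contains infinitely many pairs with $k,l\ge1$.

*Proof of necessity.* Suppose $J\setminus E_\varepsilon$ is finite. Choose a positive integer $p\not\equiv\varepsilon\pmod 2$ that exceeds $k+l$ for every $(k,l)$ in that set. Then no $(k,l)\in J$ has $k+l\in p+2\mathbb Z_+$.

The $2p$ points $(u(\pi\alpha/p),u(\pi\alpha/p))$ have distinct components. With weights $(-1)^\alpha$, they give
$$Q(f)=2p\sum_{(k,l)\in J}a_{k,l}\,\Lambda_p(R_k^mR_l^M)=0,$$
by (4) with $d=k+l$.

Next suppose $J\setminus X_0$ is finite; the case of $X_1$ follows by exchanging the spheres. Then
$$f(t,s)=g(t)+h(s)+P(t,s),$$
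where $g$ is even, $h$ is odd, and $P$ is a polynomial, say of degree at most $N$ in each variable. Take the quadruples (5) for $n$ distinct values of $\theta\in[0,\pi/2)$. Together they form $4n$ points $(u(\varphi_\mu),u(\psi_\mu))$ with distinct components.

By (6), the Gram matrix of $g(t)+h(s)$ has $n$ null vectors with disjoint supports, so its rank is at most $3n$. The Gram matrix of $P$ is a linear combination of the $(2N+1)^2$ rank-one matrices
$$\big[e^{ia(\varphi_\mu-\varphi_\nu)+ib(\psi_\mu-\psi_\nu)}\big]_{\mu,\nu},\qquad a,b\in\{-N,\dots,N\}.$$
So the Gram matrix of $f$ has rank at most $3n+(2N+1)^2$. It is singular once $n>(2N+1)^2$.

*Proof of sufficiency.* Assume the four sets are infinite. We can choose two sequences of distinct pairs, one in $J\cap E_0$ and one in $J\cap E_1$, such that either

- **(A)** one of the sequences has $k,l\ge1$ throughout, or
- **(B)** both sequences lie on the same coordinate axis.

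Indeed, $J\cap E_0$ and $J\cap E_1$ are infinite. If (A) is impossible, all but finitely many points of $J$ lie on the axes. If (B) is impossible too, then up to finite sets $J\cap E_0$ lies on one axis and $J\cap E_1$ on the other. This makes $J\setminus X_0$ or $J\setminus X_1$ finite, a contradiction.

Fix points with distinct components, and let $G_{k,l}$ be the Gram matrix of $\Phi_{k,l}$. Its entries lie in $[-1,1]$. After passing to subsequences, we may assume that along the sequence in $E_\varepsilon$ the matrices $G_{k,l}$ converge to a matrix $L^\varepsilon$, and that $k\to\infty$ or $l\to\infty$.

Let $\nu\ne\mu$. If $k\to\infty$, the Lemma gives $L^\varepsilon_{\mu\nu}=0$ unless $x_\nu=-x_\mu$. If $l\to\infty$, it gives $L^\varepsilon_{\mu\nu}=0$ unless $w_\nu=-w_\mu$. Thus *each row of $L^\varepsilon$ has diagonal entry $1$ and at most one other nonzero entry, of modulus at most $1$.*

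We claim that $L=L^0+L^1$ is strictly diagonally dominant.

In case (B), say $l=0$ along both sequences. The nonzero off-diagonal entries of $L^\varepsilon$ occur exactly where $x_\nu=-x_\mu$, and they equal $(-1)^\varepsilon$. So $L=2I$.

In case (A), fix a row $\mu$.

- If $(x_\nu,w_\nu)=(-x_\mu,-w_\mu)$ for some $\nu$, then $L^\varepsilon_{\mu\nu}=(-1)^\varepsilon$. These two entries cancel, and row $\mu$ of $L$ vanishes off the diagonal.
- Otherwise, for each $\nu\ne\mu$, at least one of $x_\mu\cdot x_\nu$ and $w_\mu\cdot w_\nu$ lies in $(-1,1)$. For the sequence with $k,l\ge1$, part 3 of the Lemma gives $|L^\varepsilon_{\mu\nu}|<1$. Hence $\sum_{\nu\ne\mu}|L_{\mu\nu}|<2=L_{\mu\mu}$.

This proves the claim. Being symmetric and strictly diagonally dominant with positive diagonal, $L$ satisfies $c^{\mathsf T}Lc>0$ for all $c\ne0$. By the definition of $L$, it follows that $Q(\Phi_{k,l})=c^{\mathsf T}G_{k,l}\,c>0$ for some $(k,l)\in J$. Then $Q(f)>0$ by (3). ∎
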